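# Biased diffusion in confined media: Force-independent validity criteria for the Fick-Jacobs approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Brownian particles driven by a constant force through a periodic planar channel or axisymmetric tube. The Fick-Jacobs approximation is commonly expected to fail above a critical force that grows as the square of the period. We prove that the relative error of the Fick-Jacobs mobility is at most $\epsilon^2$ at *every* force, where $\epsilon$ is the largest wall slope. The bound involves neither the curvature of the walls nor the width of the bottlenecks, and its constant is optimal. Force-independent bounds also hold for the marginal density, the cumulant generating function and, in the plane, the effective diffusion coefficient. For symmetric planar channels we construct a force-dependent diffusion coefficient that reduces the error of the mobility to fourth order in the aspect ratio, uniformly in the force. Finally, we prove that the quadratic law does govern the loss of transverse equilibrium, on which the accuracy of the transport coefficients therefore does not depend.

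## I. INTRODUCTION

Transport through pores and microfluidic channels is controlled by the shape of the confining walls. The standard reduced description is the Fick-Jacobs (F-J) equation, which keeps only the axial coordinate and represents the walls by an entropic potential [1–4]. It is usually derived by assuming that the particles are spread uniformly over each cross-section.

A strong bias destroys this uniformity. From a comparison of time scales, Burada *et al.* [5] proposed the validity criterion

$$\langle\omega'^2\rangle+\frac{2f}{L^2}\langle\omega^2\rangle\ll1 .\tag{1}$$

Here $\omega(x)$ is the half-width, $L$ the period, $f$ the work of the force over one period in thermal units, and $\langle\cdot\rangle$ the average over a period. Equation (1) predicts a critical force $f_c\propto L^2$, which they supported by simulations of the mobility. They left open the problem of finding a description of F-J type for intermediate and strong forces.

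Systematic corrections have mostly been obtained as formal series. Without bias, the mapping of Kalinay and Percus [6] has been confirmed through sixth order in the aspect ratio [7,8]. With bias, the closest work is that of Laachi *et al.* [9], who computed the velocity and dispersivity by long-wave asymptotics, including the strong-field limit. Kalinay [10] extended the mapping to forced diffusion, Martens *et al.* [11] derived higher orders, and Wang and Drazer treated weakly corrugated and serpentine channels [12,13]. Rigorous formulas for the transport coefficients in terms of cell problems are given in Ref. [14]. At zero force, two-sided bounds for planar channels follow from the classical estimates of Ahlfors and Warschawski for strips [15]. We know of no earlier error bound that holds uniformly in the force.

Our aim is to prove such bounds. They rest on one observation: at any force, no streamline of the stationary current is steeper than the steepest part of the wall. Maximum principles for the direction of a flow are classical in potential theory, and a similar property is known for Neumann eigenfunctions [16]. Here we use it to control the F-J reduction. All results are analytical.

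Section II defines the model and Sec. III recalls the F-J description. The force-independent criterion is established in Sec. IV. In Sec. V we construct the force-dependent diffusion coefficient and revisit the channel of Ref. [5]. Section VI identifies what Eq. (1) measures, and Sec. VII concludes. The longer proofs are in the appendices.

## II. BIASED DIFFUSION IN A PERIODIC CHANNEL

We set the thermal energy and the friction coefficient to one. An overdamped particle driven by the force $F=f/L>0$ then obeys

$$\dot{\vec r}=F\vec e_x+\sqrt2\,\vec\xi(t),\tag{2}$$

with unit white noise $\vec\xi$ and normal reflection at the walls. The channel is the region $|y-c(x)|<\omega(x)$, where $y$ has $m$ components. For a planar channel $m=1$ and the centerline $c$ is arbitrary. For a tube $m=2$ and $c=0$. The functions $c$ and $\omega>0$ are smooth and $L$-periodic. The size of the cross-section is $h=2\omega$ or $h=\pi\omega^2$, and $\Omega$ denotes one period of the channel.

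We define

$$\epsilon=\max_x\,(|c'|+|\omega'|),\qquad s(x,y)=c'+\frac{\omega'}{\omega}(y-c).\tag{3}$$

Thus $\epsilon$ is the largest wall slope, $|s|\le\epsilon$, and the vector $(1,s)$ is tangent to the wall. Subscripts $x,y$ denote derivatives, $\parallel$ and $\perp$ denote axial and transverse components, and an overbar denotes the average over a cross-section. For any function $g$ and any field $\vec V$ tangent to the wall,

$$\frac{d\bar g}{dx}=\overline{g_x+s\cdot\nabla_yg},\qquad \frac{d}{dx}\int V_\parallel\,dy=\int\nabla\cdot\vec V\,dy .\tag{4}$$

The first rule follows by substituting $y=c+\omega\zeta$, the second from the divergence theorem.

The periodic stationary density $p>0$ has the current

$$\vec J=Fp\,\vec e_x-\nabla p,\qquad\nabla\cdot\vec J=0,\tag{5}$$

which is tangent to the wall. The flux $\int J_\parallel dy$ is independent of $x$. It is positive, because $FL\int J_\parallel dy=\int_\Omega|\vec J|^2/p$. We normalize $p$ to *unit flux* and write $P(x)=\int p\,dy$ for the marginal density. The mean time per period and the nonlinear mobility are then

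$$T=\int_0^LP\,dx,\qquad\mu=\frac{L}{FT}.\tag{6}$$

Fluctuations are described by the generator $\mathcal L=\nabla^2+F\partial_x$ with Neumann boundary conditions. The effective diffusion coefficient is [14]

$$D_{\rm eff}=\frac{L^2}{T^3}\int_\Omega p\,|\nabla\phi|^2,\qquad\mathcal L\phi=1,\qquad\phi(x+L,y)=\phi(x,y)+T.\tag{7}$$

The scaled cumulant generating function $\Lambda(k)=\lim_{t\to\infty}t^{-1}\ln\mathsf E\,e^{kx(t)}$ is the principal eigenvalue of

$$\mathcal L\chi=\Lambda\chi,\qquad\chi>0,\qquad\chi(x+L,y)=e^{kL}\chi(x,y),\tag{8}$$

since $e^{-\Lambda t}\chi(\vec r(t))$ is a martingale. The functions $p,\phi,\chi$ are smooth up to the wall. In a tube they are axisymmetric by uniqueness.

## III. THE FICK-JACOBS DESCRIPTION

With the free energy $A=-Fx-\ln h$, the F-J equation reads

$$\partial_tP=\partial_x\left[D(x)\,e^{-A}\,\partial_x\left(e^{A}P\right)\right].\tag{9}$$

The original approximation has $D=1$, and we mark its predictions by the index $0$. For symmetric planar channels, Zwanzig [2] proposed $D=(1+\omega'^2/3)^{-1}$, and Reguera and Rubí [3] proposed $D=(1+\omega'^2)^{-1/3}$.

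At unit flux, the stationary form of Eq. (9) is

$$\left(F-\frac d{dx}\right)\frac Ph=\frac1{Dh}.\tag{10}$$

Its unique periodic solution gives the Stratonovich formula used in Refs. [4,5], which we write as

$$P(x)=h(x)\int_0^\infty\frac{e^{-Fu}\,du}{D(x+u)\,h(x+u)},\qquad T=\int_0^L\frac{\tau(x)}{D(x)}\,dx,\tag{11}$$

where

$$\tau(x)=\frac1{h(x)}\int_0^\infty e^{-Fu}h(x-u)\,du,\qquad(h\tau)'+Fh\tau=h.\tag{12}$$

For $D=1$ the effective diffusion coefficient is [17]

$$D_{{\rm eff},0}=\frac{L^2S_0}{T_0^3},\qquad S_0=\int_0^LP_0\tau^2\,dx.\tag{13}$$

Because $h(x+u)\le h(x)\,e^{m\epsilon u/\omega(x)}$, Eq. (11) also yields

$$P_0(x)\ge\frac1{F+m\epsilon/\omega(x)}.\tag{14}$$

## IV. VALIDITY OF THE FICK-JACOBS DESCRIPTION AT ARBITRARY BIAS

### A. Slope of the streamlines

We first prove that, for all $F>0$ and all $\epsilon$,

$$J_\parallel\ge0,\qquad|J_\perp|\le\epsilon J_\parallel\qquad\text{throughout the channel.}\tag{15}$$

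The first step is to show that $J_\parallel\ge0$ on the wall. In the plane, write $\vec J=(\Psi_y,-\Psi_x)$ with a periodic stream function equal to $\pm1/2$ on the upper and lower wall. Since $e^{-Fx}\vec J=-\nabla(e^{-Fx}p)$ is a gradient,

$$\Psi_{xx}+\Psi_{yy}=F\Psi_x.\tag{16}$$

The maximum principle [18] gives $|\Psi|\le1/2$. Hence $J_\parallel=\Psi_y\ge0$ on both walls.

In a tube, set $r=|y|$ and $\Psi=\int_0^rJ_\parallel\,r\,dr$. Then $\Psi_{xx}+\Psi_{rr}-\Psi_r/r=F\Psi_x$, with $\Psi=0$ on the axis and $\Psi=1/2\pi$ on the wall. Again the maximum lies on the wall, so $J_\parallel\ge0$ there.

On the wall we have $J_\perp=sJ_\parallel$. For every fixed transverse unit vector $e$, the function $j=\epsilon J_\parallel-e\cdot J_\perp$ is therefore nonnegative on the wall. The equation $\nabla^2p=Fp_x$ has constant coefficients, so $j$ and $J_\parallel$ satisfy it as well. Both are periodic, and so they attain their minima on the wall. This proves Eq. (15).

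### B. Mobility and marginal density

Apply the first rule in Eq. (4) to $p$, using $p_x=Fp-J_\parallel$ and $\nabla_yp=-J_\perp$. The result is

$$\left(F-\frac d{dx}\right)\frac Ph=\frac{1+\theta(x)}h,\qquad\theta(x)=\int s\cdot J_\perp\,dy.\tag{17}$$

Comparison with Eq. (10) shows that the true marginal density solves the stationary F-J equation *exactly*, with $1/D=1+\theta$. By Eq. (15),

$$|\theta(x)|\le\epsilon^2\int J_\parallel\,dy=\epsilon^2.\tag{18}$$

Both expressions in Eq. (11) are integrals of $1/D$ against positive weights. We thus obtain our central result:

$$\boxed{\;\left|\frac{\mu_0}{\mu}-1\right|\le\epsilon^2,\qquad\left|\frac{P(x)}{P_0(x)}-1\right|\le\epsilon^2\qquad\text{for all }f>0.\;}\tag{19}$$

The condition $\epsilon^2\ll1$ is therefore sufficient on its own. No restriction on the force, the width or the curvature is needed. The lower bound $\mu\ge\mu_0/(1+\epsilon^2)$ remains informative even for steep walls.

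### C. Optimality

Consider a planar channel of constant half-width $\omega$. Then $\tau=1/F$ and $s=c'$. Let $Y(x)=\int yJ_\parallel\,dy$. Equation (4) gives $Y'=\int J_\perp dy$, so $\theta=c'Y'$. Since $J_\parallel$ is nonnegative with unit integral, $|Y-c|\le\omega$. An integration by parts gives

$$\left|\frac{\mu_0}\mu-1-\langle c'^2\rangle\right|=\left|\langle c''(Y-c)\rangle\right|\le\omega\,\langle|c''|\rangle.\tag{20}$$

This agrees with the expansion of Ref. [13]. Now take for $c$ a zigzag of slopes $\pm\epsilon$ with slightly rounded corners, and let $\omega\to0$. Then $\mu_0/\mu-1$ comes arbitrarily close to $\epsilon^2$. The constant in the mobility bound (19) thus cannot be lowered, for any value of $f$ or $\epsilon$.

### D. Fluctuations

For $\epsilon<1$, the same accuracy holds for the whole generating function:

$$\left|\frac{\Lambda_0(k)}{\Lambda(k)}-1\right|\le\epsilon^2\qquad\text{for all }f>0\text{ and all real }k\ne0,-F.\tag{21}$$

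At the two excluded points both functions vanish.

To prove this, we use that $\chi_x$ never vanishes and that $|\nabla_y\chi|\le\epsilon|\chi_x|$ (Appendix A). With $X=\bar\chi$ and $Q=\overline{\chi_x}$, Eqs. (4) and (8) give

$$(e^{-A}Q)'=\Lambda e^{-A}X,\qquad X'=(1+\theta_k)Q,\qquad|\theta_k(x)|\le\epsilon^2.\tag{22}$$

Let $U>0$ be the F-J eigenfunction with exponent $k^*=-F-k$, so that $(e^{-A}U')'=\Lambda_0(k^*)e^{-A}U$. The function $e^{-A}U'$ is monotone, and any zero of it recurs in every period. A zero would therefore make $U$ constant, which is impossible for $k^*\neq0$. Hence $QU'$ has a fixed sign.

The products $e^{-A}QU$ and $e^{-A}U'X$ are periodic. Integrating their derivatives over a period gives

$$\Lambda(k)\,\langle e^{-A}XU\rangle=-\langle e^{-A}QU'\rangle,\qquad\Lambda_0(k^*)\,\langle e^{-A}XU\rangle=-\langle(1+\theta_k)e^{-A}QU'\rangle.\tag{23}$$

The same calculation for the F-J process itself, where $\theta_k=0$, shows that $\Lambda_0(k^*)=\Lambda_0(k)$. So $\Lambda_0/\Lambda$ is a weighted average of $1+\theta_k$, which proves Eq. (21).

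The variance needs a separate argument, since an inequality cannot be differentiated. In Appendix B we prove that for planar channels with $\epsilon<1$,

$$\frac{1-9\epsilon^2}{(1+\epsilon^2)^3}\le\frac{D_{\rm eff}}{D_{{\rm eff},0}}\le\frac{1+23\epsilon^2}{(1-\epsilon^2)^4}\qquad\text{for all }f>0.\tag{24}$$

These constants have not been optimized.

## V. A FORCE-DEPENDENT DIFFUSION COEFFICIENT FOR A 2D CHANNEL

We now determine the correction of order $\epsilon^2$ for symmetric planar channels. Let $a=\max\omega$ and $b=\min\omega$, and write $\omega(x)=a\,\hat\omega(x/L)$ with a fixed shape $\hat\omega$. Constants denoted by $C$ depend only on $\hat\omega$.

Let $\Phi$ be the $L$-periodic solution of the one-dimensional heat equation

$$F\Phi_x=\Phi_{yy},\qquad\Phi(x,\pm\omega(x))=\pm\tfrac12,\tag{25}$$

in which $x$ plays the role of time. It exists and is unique because the map over one period is a contraction in the maximum norm. We define

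$$\frac1{D_*(x)}=1-\frac{\omega'}{\omega}\int_{-\omega}^{\omega}y\,\Phi_x\,dy=1+\frac{\omega'}{F\omega}\Big[1-2\omega\,\Phi_y(x,\omega)\Big].\tag{26}$$

The argument of Sec. IV A gives $|\Phi_x|\le\epsilon\Phi_y$, so $|1/D_*-1|\le\epsilon^2$. In the variables $x/L$ and $y/a$, the only parameter in Eq. (25) is

$$\kappa=fa^2/L^2.\tag{27}$$

Let $T_*$ and $\mu_*$ be the values obtained from Eq. (11) with $D=D_*$. In Appendix C we prove that for $\epsilon\le1/2$,

$$\boxed{\;\left|\frac{\mu}{\mu_*}-1\right|\le C\left(\frac aL\right)^4\qquad\text{for all }f>0.\;}\tag{28}$$

For the mobility of slender channels, this provides the description at intermediate and strong forces asked for in Ref. [5].

For $\kappa\to0$ one has $\Phi\to y/2\omega$, and inserting this limit in Eq. (26) gives Zwanzig's coefficient. Appendix C shows that the mobility computed with his coefficient has a relative error of at most $C(1+f)(a/L)^4$. This accuracy is really lost at large $f$. As $f\to\infty$ the true mobility tends to one (Sec. VI), whereas Eq. (11) gives $1/\langle1/D\rangle$ for any force-independent $D$. The coefficients of Refs. [2,3] therefore leave an error of about $\langle\omega'^2\rangle/3$, which is of second order.

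The crossover is explicit for a weak corrugation $\omega=\omega_0+\alpha\sin(2\pi x/L)$, the regime of Ref. [12]. To first order in $\alpha$,

$$\Phi=\frac y{2\omega_0}-\frac\alpha{2\omega_0}\,{\rm Im}\left[e^{2\pi ix/L}\,\frac{\sinh(qy/\omega_0)}{\sinh q}\right],\qquad q=\frac{1+i}2\,z,\qquad z^2=\frac{4\pi f\omega_0^2}{L^2}.$$

Equations (11) and (26) then give, to order $\alpha^2$,

$$\frac{\mu_0}{\mu_*}-1=\langle\omega'^2\rangle\,{\rm Re}\,\frac{q\coth q-1}{q^2}=\langle\omega'^2\rangle\,\frac{\sinh z-\sin z}{z\,(\cosh z-\cos z)}.\tag{29}$$

The last factor tends to $1/3$ for small $z$ and decays as $1/z$ for large $z$. Thus, at $f\sim L^2/\omega_0^2$, Zwanzig's correction is switched off while the leading F-J term stays accurate.

Reference [5] studied the channel $\omega=\sin(2\pi x/L)+1.02$, for which $\epsilon=2\pi/L$, and used the Reguera-Rubí (RR) coefficient. Since $T_0\le T_{\rm RR}\le(1+\epsilon^2)^{1/3}T_0$, Eq. (19) gives, for $L\ge2\pi$,

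$$\left|\frac{\mu_{\rm RR}}{\mu}-1\right|\le\frac43\epsilon^2<\frac{52.7}{L^2}\qquad\text{for all }f>0.\tag{30}$$

The validity diagram of Ref. [5] uses tolerances of 10%, 5% and 1%. By Eq. (30), the corresponding critical forces are *infinite* for $L\ge23$, $L\ge33$ and $L\ge73$, respectively. A fit $f_c\propto L^2$ can describe the mobility error over a range of shorter periods, but it cannot be the asymptotic law.

## VI. EQUILIBRATION ACROSS THE CHANNEL

It remains to identify what Eq. (1) controls. On a convex set of diameter $d$, the Poincaré inequality $\int|g-\bar g|\le(d/2)\int|\nabla g|$ holds [19]. With Eq. (15) it gives

$$\int|p-\bar p|\,dy\le\omega\int|J_\perp|\,dy\le\epsilon\,\omega(x).\tag{31}$$

Dividing by $P$ and using Eqs. (14) and (19), we find for $\epsilon<1$

$$\int\left|\frac{p(x,y)}{P(x)}-\frac1{h(x)}\right|dy\le\frac{m\epsilon^2+\epsilon f\,\omega(x)/L}{1-\epsilon^2}.\tag{32}$$

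For $\epsilon\sim\omega/L$, the right-hand side has the form of Eq. (1). The time-scale argument of Ref. [5] thus has a rigorous counterpart as a condition for a flat transverse profile.

For this purpose the restriction on the force is also necessary. Let $c=0$, with $m=1$ or $2$, and let $p_w(x)$ be the density at the wall. For a function $\psi(|y|)$, put $N(x)=\int\psi J_\parallel\,dy$. Equations (4) and (5) give

$$N'=\int p\,\nabla_y^2\psi\,dy-\frac{mh}\omega\,\psi'(\omega)\,p_w,\tag{33}$$

$$\int_0^LN\,dx=F\int_\Omega\psi\,p+\int_0^L\psi(\omega)\,h'\,p_w\,dx.\tag{34}$$

With $\psi=|y|^2$, integrating Eq. (33) yields $\int_0^Lhp_w\,dx=T$. With $\psi=1$, Eq. (34) then yields $|1-\mu|\le\max|h'/h|/F$. Hence $\mu\to1$ as $f\to\infty$, as used above.

Now choose $\psi=(|y|-b)_+^2$, where $(\cdot)_+$ is the positive part. Then $0\le\nabla_y^2\psi\le2m$, and $N$ vanishes at the bottleneck. Equation (33) implies

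$$N\le2mT,\qquad\int_0^L\frac{mh}{\omega}\,\psi'(\omega)\,p_w\,dx\le2mT.$$

Since $\omega-b\le\epsilon L/2$, we also have $|\psi(\omega)h'|\le(\epsilon^2L/4)(mh/\omega)\psi'(\omega)$. Equation (34) therefore gives

$$\frac1T\int_\Omega(|y|-b)_+^2\,p\le m\left(2+\frac{\epsilon^2}2\right)\frac{L^2}f.\tag{35}$$

In mean square, the particles stay within a distance of order $L/\sqrt f$ of the straight core that passes through the bottlenecks.

Let $\mathcal E=T^{-1}\int_\Omega|p-\bar p|$ measure the overall departure from transverse equilibrium. Fix a nonconstant shape $\hat\omega$ and let $\epsilon\le1/2$. Equations (11) and (19) give $P/T\ge\frac35(b/a)^{2m}/L$, so that $T^{-1}\int_\Omega\psi\bar p\ge C_1a^2$ with $C_1>0$. Because $0\le\psi\le a^2$, comparison with Eq. (35) bounds $\mathcal E$ from below. Equation (31) and $T\ge\frac34(b/a)^mL/F$ bound it from above. Together,

$$C_1-\frac{C_2}\kappa\le\mathcal E\le C_3\,\kappa.\tag{36}$$

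For any tolerance below $C_1$, the force at which transverse equilibrium is lost thus lies between two constant multiples of $L^2/a^2$.

## VII. CONCLUSIONS

Transverse equilibrium and the accuracy of the F-J transport coefficients obey different criteria. Equilibrium is lost at $f\sim L^2/a^2$, as anticipated in Ref. [5]. The mobility, the marginal density and the cumulant generating function nevertheless stay within a relative error $\epsilon^2$ of the F-J values at all forces. The reason is that the error term in Eq. (17) is a product of two slopes, that of the walls and that of the streamlines, and the force cannot raise the second above $\epsilon$. For symmetric planar channels, the coefficient (26) accounts for the remaining second-order error of the mobility over the whole range of forces.

Several questions remain open. The optimality example has a winding centerline. For symmetric planar channels, Eq. (19) and the Zwanzig limit only place the best constant between $1/3$ and $1$. For $\epsilon\ge1$, Eq. (19) bounds the mobility only from below. Tubes of noncircular cross-section are not covered, because the wall does not fix the direction of the current there.

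## APPENDIX A: GRADIENTS OF THE BACKWARD SOLUTIONS

Let $\epsilon<1$, and let $g$ be either $\phi$ or $\chi/k$ with $k\neq0$. We show that

$$g_x>0,\qquad|\nabla_yg|\le\epsilon\,g_x\qquad\text{in the closed channel.}\tag{A1}$$

The proof is a deformation argument of the kind used by Jerison and Nadirashvili [20].

Let $w$ be a derivative of $g$ in a fixed direction. For $g=\phi$, the function $w$ is periodic and $\mathcal Lw=0$. For $g=\chi/k$, the ratio $w/\chi$ is periodic and is annihilated by $\mathcal L+2\nabla\ln\chi\cdot\nabla$. In both cases the strong maximum principle and Hopf's lemma [18] apply. If $w\ge0$ on the wall and $w\not\equiv0$, then $w>0$ inside, and $\partial_nw\ne0$ at any wall point where $w=0$.

*Step 1: if $g_x\ge0$ on the wall, then (A1) holds.* The Neumann condition gives $\nabla_yg=sg_x$ on the wall. As in Sec. IV A, it follows that $|\nabla_yg|\le\epsilon g_x$ everywhere. Since $g$ increases over a period, $g_x\not\equiv0$, and so $g_x>0$ inside.

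Suppose that $g_x=0$ at a wall point $\vec r_0$. Then $\nabla g(\vec r_0)=0$. For the fixed vector $\vec t=(1,s(\vec r_0))$, the function $w=\vec t\cdot\nabla g$ satisfies $w\ge(1-\epsilon^2)g_x>0$ inside and vanishes at $\vec r_0$. Hopf's lemma gives $\sum_{ij}n_it_j\,\partial_i\partial_jg(\vec r_0)\neq0$. However, differentiating $\vec n\cdot\nabla g=0$ along the wall in the direction $\vec t$ shows that this sum is zero, because $\nabla g(\vec r_0)=0$. This contradiction proves Step 1.

*Step 2: deformation.* For $0\le\lambda\le1$, consider the channel with centerline $\lambda c$ and half-width $\lambda\omega+(1-\lambda)\omega(0)$. Its slopes are at most $\epsilon$. After mapping onto a straight channel, the coefficients of problems (7) and (8) depend smoothly on $\lambda$. The principal eigenvalue is simple, so by Schauder estimates the normalized solutions are continuous in $\lambda$ in the $C^1$ norm.

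The minimum of $g_x$ over the closed cell is therefore continuous in $\lambda$. It is positive at $\lambda=0$, where $g=x/F$ or $g=e^{kx}/k$. By Step 1 it can never equal zero. Hence it is positive at $\lambda=1$, and (A1) follows.

## APPENDIX B: EFFECTIVE DIFFUSION COEFFICIENT

Let $m=1$, $\epsilon<1$ and $S=\int_\Omega p|\nabla\phi|^2$. We compare $S$ with $S_0$.

*An exact identity.* By Eq. (4), $\int\phi_x\,dy$ is a periodic solution of the differential equation for $h\tau$ in Eq. (12). Hence $\overline{\phi_x}=\tau$. The periodic function $\delta=\int_{c-\omega}^y(\phi_x-\tau)\,dy'$ thus vanishes on both walls, and

$$\delta_y=\phi_x-\tau,\qquad\delta_x+F\delta=\tau s-\phi_y.\tag{B1}$$

To check the second equation, note that both sides have the $y$-derivative $\tau h'/h-\phi_{yy}$. They also agree on the lower wall, where $\delta=0$, $\delta_x=-s\delta_y$ and $\phi_y=s\phi_x$.

Inserting $\phi_x=\tau+\delta_y$ and using $p_y=-J_\perp$, we get

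$$S=\int_0^LP\tau^2dx+2\int_\Omega\tau\delta J_\perp+R,\qquad R=\int_\Omega p\,(\delta_y^2+\phi_y^2)\ge0.\tag{B2}$$

Integration by parts, first in $y$ and then in $x$, gives

$$\int_\Omega p\,\delta_y^2=\int_\Omega J_\perp\delta\,\delta_y+\int_\Omega(p\delta)_x\,\phi_y.$$

By Eqs. (5) and (B1), $(p\delta)_x=p(\tau s-\phi_y)-J_\parallel\delta$. In the resulting term $J_\parallel\delta\,\phi_y$ we eliminate $\phi_y$ with Eq. (B1). Since $\int_\Omega\delta\,\vec J\cdot\nabla\delta=0$, this leaves

$$R=\int_\Omega p\,\tau s\,\phi_y+\int_\Omega J_\parallel\,\delta\,(F\delta-\tau s).\tag{B3}$$

*A bound on $\delta$.* Consider a curve $Y(x)$ with $Y'=\phi_y/\phi_x$. By (A1), $|Y'|\le\epsilon$. The walls are such curves too, so $Y$ stays in the channel for all $x$. Put $\zeta=(Y-c)/\omega$. Along the curve, Eq. (B1) becomes

$$\left(\frac d{dx}+F\right)\delta=\tau\,(s-Y')=-\omega\tau\zeta'.$$

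Using Eq. (12), one checks that the bounded solution is

$$\delta(x,Y(x))=\int_0^\infty e^{-Fu}\,\omega(x-u)\,[\zeta(x-u)-\zeta(x)]\,du.$$

The factor multiplying $e^{-Fu}$ is the separation at $x-u$ between $Y$ and the line of constant $\zeta$ that meets it at $x$. Both lie in the channel and have slopes of at most $\epsilon$. Hence

$$|\delta|\le M:=\int_0^\infty e^{-Fu}\min\{2\epsilon u,\,h(x-u)\}\,du\le\frac{2\epsilon}{F^2}.$$

Let $\gamma=\epsilon/\omega(x)$. From $h(x-u)\ge h(x)-2\epsilon u$ we obtain

$$h\tau-M\ge h\int_0^\infty e^{-Fu}(1-2\gamma u)_+\,du\ge\frac h{F+4\gamma}.$$

The last step is the elementary inequality $(2+v)e^{-v}\ge2-v$ with $v=F/2\gamma$. Combining the two estimates of $M$ gives

$$|\delta|\le2\epsilon\tau\,\frac{F+4\gamma}{F^2+\gamma F+4\gamma^2}.$$

The fraction is at most $9/[5(F+\gamma)]$, because $(F-2\gamma)^2\ge0$. It is also at most $4/(3F)$, because $(F-4\gamma)^2\ge0$. With Eq. (14),

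$$|\delta|\le\tfrac{18}5\,\epsilon\tau P_0,\qquad F|\delta|\le\tfrac83\,\epsilon\tau.\tag{B4}$$

*The estimate.* Equations (15), (A1) and (B4) give

$$\left|2\int_\Omega\tau\delta J_\perp\right|\le\tfrac{36}5\epsilon^2S_0,\qquad\left|\int_\Omega J_\parallel\delta\,(F\delta-\tau s)\right|\le\tfrac{66}5\epsilon^2S_0,$$

$$\left|\int_\Omega p\,\tau s\,\phi_y\right|\le\epsilon^2\int_\Omega p\,\tau\phi_x\le\frac{\epsilon^2}2\left(S+\int_0^LP\tau^2dx\right).$$

By Eq. (19), $\int_0^LP\tau^2dx$ differs from $S_0$ by at most $\epsilon^2S_0$. Equations (B2) and (B3) then imply

$$S\ge(1-9\epsilon^2)\,S_0,\qquad(1-\epsilon^2)\,S\le(1+23\epsilon^2)\,S_0.$$

Together with $|T/T_0-1|\le\epsilon^2$, this proves Eq. (24).

## APPENDIX C: UNIFORM FOURTH-ORDER ESTIMATE

Let $m=1$ and $c=0$. By Eqs. (16) and (25), the difference $E=\Psi-\Phi$ vanishes on the walls and satisfies $FE_x-E_{yy}=\Psi_{xx}$. Put $G=(\tau\omega'/\omega)'$, $G_0=\max|G|$ and $G_1=\max|G'|$. Equations (11), (17) and (26) give

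$$T-T_*=-\int_\Omega\frac{\tau\omega'}\omega\,yE_x=\int_\Omega G\,yE.\tag{C1}$$

Let $\mathcal H=-F\partial_x-\partial_y^2$. Let $Z$ and $W$ be the periodic solutions of $\mathcal HZ=Gy$ and $\mathcal HW=1$ that vanish on the walls. Integration by parts turns Eq. (C1) into

$$T-T_*=\int_\Omega Z\,\Psi_{xx}=-\int_\Omega Z_x\Psi_x.\tag{C2}$$

We bound both factors in the norm $\|\cdot\|$ of $L^2(\Omega)$.

*The factor $\Psi_x$.* Multiply Eq. (16) once by $\Psi$ and once by $y$, and integrate over $\Omega$. The terms containing $F$ vanish by periodicity. What remains is

$$\int_\Omega|\nabla\Psi|^2=\frac12\int_{\rm walls}|\partial_n\Psi|\,d\ell,\qquad\int_{\rm walls}\omega\,|\partial_n\Psi|\,d\ell=L.$$

Hence $\|\nabla\Psi\|^2\le L/2b$, and Eq. (15) gives $\|\Psi_x\|\le\epsilon\sqrt{L/2b}$.

*The factor $Z_x$.* The parabolic maximum principle gives $0\le W\le(a^2-y^2)/2$ and $|Z|\le aG_0W$. On the upper wall, therefore,

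$$|Z_x|=|\omega'Z_y|\le-\epsilon aG_0W_y.$$

On the axis, $Z_x=W_y=0$ by symmetry. So the function $B=aG_1W-\epsilon aG_0W_y$ dominates $|Z_x|$ on the boundary of the upper half-channel. Moreover, $\mathcal HB=aG_1\ge|\mathcal HZ_x|$. It follows that $|Z_x|\le B$ in the upper half, and the lower half is its mirror image.

Multiplying $\mathcal HW=1$ by $W$ gives $\|W_y\|^2=\int_\Omega W\le a^3L$. Also $\|W\|^2\le a^5L$. Thus $\|Z_x\|\le a\,(aG_1+\epsilon G_0)\sqrt{a^3L}$.

Inserting both bounds in Eq. (C2), we find

$$|T-T_*|\le\epsilon La^2\sqrt{\frac a{2b}}\;(aG_1+\epsilon G_0).\tag{C3}$$

By Eq. (12), $F\omega\tau$ is a weighted average of translates of $\omega$. Its derivatives are therefore bounded by those of $\omega$, independently of $F$. Consequently $G_0\le C/(FL^2)$ and $G_1\le C/(FL^3)$. Since $\epsilon\le Ca/L$ and $T\ge\frac34(b/a)L/F$, Eq. (C3) proves Eq. (28).

Finally, the function $E^0=\Phi-y/2\omega$ vanishes on the walls and satisfies $|FE^0_x-E^0_{yy}|\le F\epsilon/2b$. The maximum principle gives $|E^0|\le F\epsilon a^2/4b\le C\kappa$. As in Eq. (C1), $T_*$ differs from Zwanzig's value of $T$ by $\int_\Omega GyE^0$, whose modulus is at most $C\kappa\,(a/L)^2\,T$. Together with Eq. (28), this gives the bound $C(1+f)(a/L)^4$ quoted in Sec. V.
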